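\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\SL}{\mathsf{SL}}

\title{Ginzburg--Landau vortices on the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimizers of the renormalized energy of Bethuel, Brezis and H\'elein on the unit disc with boundary value $e^{iN\theta}$. For every $N\geq2$ they are the regular $N$-gons centred at the origin whose radius $r$ satisfies $r^{2N}=(N-1)/(3N-1)$, and they are non-degenerate up to rotation. This answers a question of Brezis, for which the answer was known when $N=2$ or $3$. The energy can be written as a Hamiltonian for point vortices on the hyperboloid. The proof uses the linear programming method. It also shows that every larger regular polygon minimizes the energy for its value of the momentum, and so is stable for any number of vortices.
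\end{abstract}

\section*{Introduction}

The vortices of minimizers of the Ginzburg--Landau energy in a planar domain were located by Bethuel, Brezis and H\'elein \cite{BBH}: as the core size tends to zero they converge to a configuration which minimizes a function of finitely many points, the renormalized energy. In the most symmetric case, the unit disc with boundary value $e^{iN\theta}$, this function is $\pi$ times
\begin{equation}\label{H}
H(a_1,\dots,a_N)=-\sum_{i\neq j}\log|a_i-a_j|-\sum_{i,j}\log|1-a_i\bar a_j|.
\end{equation}
The shape of its minimizers is one of the open problems raised in \cite{BBH}.

For $N=2$ and $N=3$ the minimizers were found by Lefter and R\u adulescu \cite{LR} and by Ignat, Lefter and R\u adulescu \cite{ILR}: they are a pair of opposite points and an equilateral triangle. The second paper records a question of Brezis, whether the minimizer is still a regular polygon for $N\geq4$ or whether a lattice appears when $N$ is large. Sandier and Soret \cite{SS} showed that the vortices accumulate on the boundary as the degree tends to infinity, which leaves their arrangement undetermined. To our knowledge the minimizer has not been identified for any $N\geq4$. Experience with fluid vortices points in both directions. A regular polygon in the plane is unstable once $N\geq8$ \cite{Havelock}, whereas negative curvature has a stabilizing effect \cite{Boatto,MT}. These are local results, concerning perturbations of the polygon.

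Our aim is to show that the regular polygon is the only minimizer of $H$, for every $N$. Our stability results use the setting of Montaldi and Nava-Gaxiola \cite{MN}, who study point vortices in the hyperboloid model of the hyperbolic plane. There the momentum map of $\SL(2,\R)$ is the sum of the position vectors, and stability at an elliptic momentum value is decided by the Hessian of an augmented Hamiltonian. The function $H$ turns out to be an $\SL(2,\R)$-invariant Hamiltonian plus a potential which breaks the symmetry to an elliptic subgroup. We decompose it along the orbits of that subgroup, and we obtain an exact expression for $H-\min H$ as a sum of three non-negative terms.

The decomposition uses the linear programming method of Yudin \cite{Yudin} and Cohn and Kumar \cite{CK}. The trigonometric minorant in Proposition \ref{pair} is a periodic version of the interpolants on the line in \cite{CK}, and is related to the extremal functions of Carneiro and Vaaler \cite{CV}. Kernels which are positive definite in an additional variable appear in bounds for packings with several radii \cite{LOV}. The point to be dealt with here is that the vortices are not known in advance to lie on a circle.

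In Sec.\,\ref{sec:geom} we recall the renormalized energy, transfer it to the hyperboloid and describe its critical polygons. Sec.\,\ref{sec:dec} contains the decomposition, which reduces the question to a problem for the distances of the vortices from the centre, and the solution of that problem. In Sec.\,\ref{sec:min} we prove the main result, Theorem \ref{main}, and deduce the limit of the Ginzburg--Landau minimizers. We end with the stability of rotating polygons, both in the disc and for the invariant system on the hyperboloid.

\section{Geometry \& renormalized energy}\label{sec:geom}

Throughout, $N\geq2$ and $\D\subset\mathbb C$ is the open unit disc. A \emph{configuration} is an $N$-tuple $a=(a_1,\dots,a_N)$ of distinct points of $\D$.

\paragraph{Renormalized energy}
For $\varepsilon>0$ let $u_\varepsilon$ minimize
\[
\mathcal G_\varepsilon(u)=\frac12\int_\D|\nabla u|^2+\frac1{4\varepsilon^2}\int_\D(1-|u|^2)^2
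\]
among maps $u\in H^1(\D,\mathbb C)$ with $u(e^{i\theta})=e^{iN\theta}$. To a configuration $a$ one associates the canonical harmonic map with these boundary values and a singularity of degree one at each $a_j$,
\begin{equation}\label{canonical}
u_a(\zeta)=\prod_j\frac{(\zeta-a_j)(1-\bar a_j\zeta)}{|(\zeta-a_j)(1-\bar a_j\zeta)|}.
\end{equation}
The function $\Phi=\sum_j\log|(\zeta-a_j)(1-\bar a_j\zeta)|$ satisfies $\Delta\Phi=2\pi\sum_j\delta_{a_j}$, and on the unit circle it has normal derivative $N$ and mean zero. The formula of \cite[Ch.\,I]{BBH} for the renormalized energy therefore gives $\pi H(a)$, with $H$ as in (\ref{H}); see also \cite{LR,ILR}. The following result is only needed for Corollary \ref{GL}.

\begin{thm}[\cite{BBH}]\label{BBHthm}
Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to u_a$ locally uniformly on $\overline\D\setminus\{a_1,\dots,a_N\}$, where $a$ is a minimizer of $H$. Moreover
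\[
\mathcal G_\varepsilon(u_\varepsilon)=\pi N|\log\varepsilon|+\pi\min H+N\gamma_0+o(1),
\]
where $\gamma_0$ is a universal constant.
\end{thm}

\paragraph{Hyperboloid model}
Give $\R^3$ the inner product $\langle X,Y\rangle=X^1Y^1+X^2Y^2-X^3Y^3$. The disc is identified with the upper sheet of $\langle X,X\rangle=-1$ by
\[
a_j=e^{-y_j+i\theta_j}\quad\longleftrightarrow\quad X_j=\frac{(\cos\theta_j,\ \sin\theta_j,\ \cosh y_j)}{\sinh y_j},
\]
with the origin corresponding to $(0,0,1)$. We call $y_j>0$ the \emph{depth} of the vortex. Its height on the hyperboloid is $z_j=X_j^3$, and $1+z_j=2/(1-|a_j|^2)$. With $\theta_{ij}=\theta_i-\theta_j$ one has
\begin{equation}\label{factors}
\begin{aligned}
-\langle X_i,X_j\rangle-1&=\frac{2|a_i-a_j|^2}{(1-|a_i|^2)(1-|a_j|^2)}=\frac{\cosh(y_i-y_j)-\cos\theta_{ij}}{\sinh y_i\sinh y_j},\\
-\langle X_i,X_j\rangle+1&=\frac{2|1-a_i\bar a_j|^2}{(1-|a_i|^2)(1-|a_j|^2)}=\frac{\cosh(y_i+y_j)-\cos\theta_{ij}}{\sinh y_i\sinh y_j}.
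\end{aligned}
\end{equation}
The product of these two quantities is the invariant $L_{ij}=\langle X_i,X_j\rangle^2-1$ of \cite{MN}. Setting
\[
K=-\sum_{i<j}\log L_{ij},
\]
we find from the first form of (\ref{factors}) that
\begin{equation}\label{HK}
H=K+(2N-1)\sum_j\log(1+z_j)-N^2\log2.
\end{equation}
From the second form, with $F_\eta(\theta)=-\log(2\cosh\eta-2\cos\theta)$,
\begin{equation}\label{HF}
H=\sum_{i<j}\bigl[F_{y_i-y_j}(\theta_{ij})+F_{y_i+y_j}(\theta_{ij})\bigr]+\sum_j\bigl[(2N-1)y_j-\log(2\sinh y_j)\bigr],
\end{equation}
provided no vortex is at the origin.

\paragraph{Symmetry and momentum}
The function $K$ is invariant under $\SL(2,\R)$, which acts on the hyperboloid by Lorentz transformations. Its Hamiltonian flow, for the hyperbolic area form on each factor, conserves the momentum
\[
\mathbf J=\sum_jX_j
\]
\cite{MN}. A sum of future-pointing timelike vectors is again one, so every value $\mu$ of $\mathbf J$ is elliptic. Its isotropy subgroup $\SL(2,\R)_\mu$ acts by rotations about the point $\mu/|\mu|$, where $|\mu|^2=-\langle\mu,\mu\rangle$.

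The potential in (\ref{HK}) leaves only the rotations about $(0,0,1)$, which fix the depths and translate the angles. We allow its strength to vary, and study
\begin{equation}\label{Halpha}
H_\alpha=H+\alpha\sum_j\log(1-|a_j|^2)=K+(2N-1-\alpha)\sum_j\log(1+z_j)+\text{const},
\end{equation}
for $0\leq\alpha<1$. The parameter $\alpha$ will play the part of the angular velocity in an augmented Hamiltonian.

\paragraph{Rings}
A \emph{ring} of radius $r$ is a configuration consisting of the roots of $\zeta^N=c$, in any order, with $|c|=r^N$. On such a ring
\begin{equation}\label{ring}
H_\alpha=-\log\bigl(N^Nr^{N(N-1)}(1-r^{2N})^N\bigr)+\alpha N\log(1-r^2).
\end{equation}
This function of $r\in(0,1)$ is stationary exactly when
\begin{equation}\label{alphar}
\alpha=\frac{(3N-1)-(N-1)r^{-2N}}{2\,(1+r^{-2}+\dots+r^{2-2N})}.
\end{equation}
Put
\[
r_N=\Bigl(\frac{N-1}{3N-1}\Bigr)^{1/2N}.
\]
The right side of (\ref{alphar}) is negative for $r<r_N$. On $[r_N,1)$ its numerator is non-negative and increasing and its denominator is decreasing, so it increases from $0$ to $1$. Hence (\ref{alphar}) defines a bijection $\alpha\mapsto r(\alpha)$ from $[0,1)$ to $[r_N,1)$, with $r(0)=r_N$.

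\section{Decomposition of the energy}\label{sec:dec}

The even function $A(s)=s\coth(s/2)$ appears throughout this section. It satisfies $A(s)-s\to0$ as $s\to\infty$, and the partial fraction expansion of $\coth$ gives
\[
A'(s)=\frac{\sinh s-s}{\cosh s-1},\qquad
A''(s)=\frac{A(s)-2}{\cosh s-1}=\frac{s^2}{\cosh s-1}\sum_{n\geq1}\frac4{s^2+4\pi^2n^2}.
\]
Both factors in the last expression are positive and decrease with $|s|$. Consequently
\begin{equation}\label{Aprops}
0<A''\leq A''(0)=\tfrac13,\qquad A'\text{ is odd, less than }1,\text{ and concave on }[0,\infty).
\end{equation}

\subsection{Two vortices}

We begin by bounding $F_\eta$ from below by a trigonometric polynomial, which agrees with it at the angles occurring between the vortices of a ring.

\begin{prop}\label{pair}
For $\eta\in\R$ and $\theta\in\R/2\pi\mathbb Z$, not both zero, $F_\eta(\theta)=T_\eta(\theta)+R_\eta(\theta)$, where
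\[
T_\eta(\theta)=-\frac1NA(N\eta)+2\sum_{k=1}^{N-1}G_k(\eta)\cos k\theta
\]
and the following hold.
\begin{enumerate}
\item For $\theta\neq0$, $R_\eta(\theta)$ is the product of $1-\cos N\theta$ and a positive continuous function of $\theta$. For $\eta>0$,
\[
R_{2\eta}(0)=2\int_{N\eta}^\infty\frac{t\,dt}{\sinh^2t}>0.
\]
\item Each $G_k$ is smooth, and $G_k(\eta)=\int_0^\infty w_k(\xi)\cos\xi\eta\,d\xi$ for an integrable function $w_k\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $b>0$ let $P_b(\theta)=\sinh b/(\cosh b-\cos\theta)=\sum_{k\in\mathbb Z}e^{-b|k|}e^{ik\theta}$ be the Poisson kernel. Since $\partial_bF_b=-P_b$, and $F_b+b\to0$ as $b\to\infty$,
\begin{equation}\label{Fint}
F_\eta(\theta)=-|\eta|+\int_{|\eta|}^\infty\bigl(P_b(\theta)-1\bigr)\,db.
\end{equation}
Define
\[
\rho_b(\theta)=\frac{1-\cos N\theta}{\cosh Nb-1}\Bigl(\frac b{1-\cos\theta}-P_b(\theta)\Bigr),\qquad R_\eta(\theta)=\int_{|\eta|}^\infty\rho_b(\theta)\,db,
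\]
where by continuity $\rho_b(0)=N^2b/(\cosh Nb-1)$. With $v=1-\cos\theta$, positivity of the bracket amounts to $b(\cosh b-1+v)>v\sinh b$. This inequality is affine in $v\in[0,2]$. It is clear at $v=0$, and at $v=2$ it reads $b/2>\tanh(b/2)$. For $\theta\neq0$ the bracket is $O(b^3)$ as $b\to0$, so the integral also converges when $\eta=0$. The first statement follows, the formula for $R_{2\eta}(0)$ by the substitution $Nb=2t$.

Next,
\[
(\cosh Nb-1)(P_b-\rho_b)=(\cosh Nb-\cos N\theta)P_b-b\,\frac{1-\cos N\theta}{1-\cos\theta}.
\]
For $k\geq0$ the $k$th Fourier coefficient of the first term on the right is
\[
e^{-bk}\cosh Nb-\tfrac12\bigl(e^{-b|k-N|}+e^{-b(k+N)}\bigr),
\]
which is $\sinh(N-k)b$ for $k\leq N$ and zero for $k\geq N$. The quotient in the second term is the Fej\'er kernel $\sum_{|k|<N}(N-|k|)e^{ik\theta}$. Thus
\[
P_b(\theta)-\rho_b(\theta)=\varphi_0(b)+2\sum_{k=1}^{N-1}\varphi_k(b)\cos k\theta,\qquad
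\varphi_k(b)=\frac{\sinh(N-k)b-(N-k)b}{\cosh Nb-1}.
\]
We insert this in (\ref{Fint}). As $\varphi_0(b)=A'(Nb)$, the constant term is $-A(N\eta)/N$, and the other coefficients are $G_k(\eta)=\int_{|\eta|}^\infty\varphi_k(b)\,db$.

For $0<k<N$ the function $\varphi_k$ is odd and of Schwartz class on $\R$. So $G_k$ is an even Schwartz function with $G_k'=-\varphi_k$, and Fourier inversion gives the representation in the second statement, with
\[
w_k(\xi)=\frac2{\pi\xi}\int_0^\infty\varphi_k(b)\sin\xi b\,db.
\]
It remains to show that this is non-negative for $\xi>0$. Put
\[
\sigma=2\pi\xi/N,\qquad \tau=2\pi(N-k)/N,\qquad u=\cosh\sigma-1,\qquad v=1-\cos\tau.
\]
We integrate $\varphi_k(b)e^{i\xi b}$ along the real axis and move the contour up to the line $\operatorname{Im}b=(2m+1)\pi/N$, on which the integral is $O(me^{-m\sigma})$. The poles crossed are $b_n=2\pi in/N$, $n\geq1$. Near $b_n$ the denominator is $\frac12N^2(b-b_n)^2\bigl(1+O((b-b_n)^2)\bigr)$, so the residue is
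\[
\frac{e^{-n\sigma}}{\pi N}\bigl[\sigma(n\tau-\sin n\tau)-\tau(1-\cos n\tau)\bigr].
\]
The residues are summed using
\[
\sum_{n\geq1}ne^{-n\sigma}=\frac1{2u},\qquad
\sum_{n\geq1}e^{-n\sigma}\sin n\tau=\frac{\sin\tau}{2(u+v)},\qquad
\sum_{n\geq1}e^{-n\sigma}(1-\cos n\tau)=\frac{v\sinh\sigma}{2u(u+v)},
\]
and the result is
\[
\int_0^\infty\varphi_k(b)\sin\xi b\,db=\frac{\sigma\tau}{2Nu(u+v)}\Bigl[u\Bigl(1-\frac{\sin\tau}\tau\Bigr)-v\Bigl(\frac{\sinh\sigma}\sigma-1\Bigr)\Bigr].
\]
Now $3\sin\tau/(2+\cos\tau)\leq\tau$, because the left side vanishes at $0$ and has derivative $1-(1-\cos\tau)^2/(2+\cos\tau)^2$. In the same way $3\sinh\sigma/(2+\cosh\sigma)\leq\sigma$. These inequalities say that
\[
1-\frac{\sin\tau}\tau\geq\frac v3,\qquad \frac{\sinh\sigma}\sigma-1\leq\frac u3,
\]
so the square bracket is non-negative.
\end{proof}

\subsection{Any number of vortices}

We rescale the depths by $s_j=Ny_j$, and for $s\in(0,\infty)^N$ define the \emph{radial energy}
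\begin{equation}\label{E}
\begin{split}
E_\alpha(s)={}&-\frac1{2N}\sum_{i,j}\bigl[A(s_i-s_j)+A(s_i+s_j)\bigr]\\
&+\sum_j\Bigl[\int_{s_j}^\infty\frac{t\,dt}{\sinh^2t}+\Bigl(2-\frac1N\Bigr)s_j+\alpha\log\bigl(1-e^{-2s_j/N}\bigr)\Bigr].
\end{split}
\end{equation}

\begin{prop}\label{decomposition}
There is a constant $C_N$ such that, on configurations with no vortex at the origin,
\begin{equation}\label{dec}
H_\alpha=C_N+E_\alpha(s)+\mathcal M+\mathcal R,
\end{equation}
where
\[
\mathcal M=2\sum_{k=1}^{N-1}\int_0^\infty w_k(\xi)\Bigl|\sum_j\cos(\xi y_j)\,e^{ik\theta_j}\Bigr|^2d\xi,\qquad
\mathcal R=\sum_{i<j}\bigl[R_{y_i-y_j}(\theta_{ij})+R_{y_i+y_j}(\theta_{ij})\bigr].
\]
Both $\mathcal M$ and $\mathcal R$ are non-negative and vanish on every ring. A configuration with equal depths and $\mathcal R=0$ is a ring.
\end{prop}

\begin{proof}
Substitute $F=T+R$ in (\ref{HF}). The terms in $R$ give $\mathcal R$, and those in $T$ give
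\[
\frac12\sum_{i,j}\bigl[T_{y_i-y_j}(\theta_{ij})+T_{y_i+y_j}(\theta_{ij})\bigr]-\frac N2T_0(0)-\frac12\sum_jT_{2y_j}(0).
\]
In the double sum, the constant terms of $T$ give the first line of (\ref{E}). The other terms give $\mathcal M$, since
\[
G_k(y_i-y_j)+G_k(y_i+y_j)=2\int_0^\infty w_k(\xi)\cos(\xi y_i)\cos(\xi y_j)\,d\xi.
\]
For the last sum we have
\[
-\tfrac12T_{2y_j}(0)=-\tfrac12F_{2y_j}(0)+\tfrac12R_{2y_j}(0)=\log(2\sinh y_j)+\int_{s_j}^\infty\frac{t\,dt}{\sinh^2t},
\]
and the logarithm cancels the one in (\ref{HF}). This proves (\ref{dec}), with $C_N=-NT_0(0)/2$.

The signs of $\mathcal M$ and $\mathcal R$ come from Proposition \ref{pair}. On a ring the depths are equal and $\sum_je^{ik\theta_j}=0$ for $0<k<N$, so $\mathcal M=0$. Finally $\mathcal R=0$ if and only if every $\theta_{ij}$ with $i\neq j$ is a non-zero multiple of $2\pi/N$ modulo $2\pi$.
\end{proof}

\begin{remark}
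The horizontal part of the momentum is $\mathbf J^1+i\mathbf J^2=\sum_je^{i\theta_j}/\sinh y_j$, and it vanishes on a ring. The sums appearing in $\mathcal M$ are moments of the same kind, for all the non-trivial characters of the rotation group of order less than $N$.
\end{remark}

\subsection{The radial problem}

\begin{prop}\label{radial}
Let $0\leq\alpha<1$. The function $E_\alpha$ attains its infimum on $(0,\infty)^N$ at exactly one point,
\[
s_1=\dots=s_N=-N\log r(\alpha),
\]
and its Hessian there is positive definite. The infimum of $E_\alpha$ over the set where $\max_js_j\geq1$ is strictly larger.
\end{prop}

\begin{proof}
Write $p(t)=t/\sinh^2t$ and $q(t)=\frac N2(e^{2t/N}-1)$. For a given $s$ put
\[
\Theta(t)=2-\frac1N-\frac1N\sum_i\bigl[A'(t-s_i)+A'(t+s_i)\bigr].
\]
Then
\begin{equation}\label{gradient}
\frac{\partial E_\alpha}{\partial s_j}=\Theta(s_j)-p(s_j)+\frac\alpha{q(s_j)}.
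\end{equation}

\emph{The deepest vortex.} We first show that (\ref{gradient}) is positive whenever $s_j=\max_is_i=m\geq1$. For $i\neq j$, concavity gives $A'(m-s_i)+A'(m+s_i)\leq2A'(m)$, while the term $i=j$ is $A'(2m)$. Hence
\begin{align*}
\Theta(m)&\geq\frac1N\bigl(1-A'(2m)\bigr)+2\Bigl(1-\frac1N\Bigr)\bigl(1-A'(m)\bigr)\\
&\geq\frac12\bigl(1-A'(2m)\bigr)+\bigl(1-A'(m)\bigr),
\end{align*}
where the second line uses $N\geq2$ and $A'(m)<A'(2m)<1$. Since $1-A'(t)=(t-1+e^{-t})/(\cosh t-1)$, this gives
\[
\bigl(\Theta(m)-p(m)\bigr)\sinh^2m\ \geq\ \tfrac14(2m-1+e^{-2m})+(m-1+e^{-m})(1+\cosh m)-m.
\]
The first term on the right is at least $m/4$. The function $m-1+e^{-m}$ is convex and vanishes at $0$, so it is at least $m/e$ for $m\geq1$. As $(1+\cosh1)/e>3/4$, the right side is positive. The term $\alpha/q$ is non-negative, which proves the claim.

If $\max_js_j>1$, it follows that $E_\alpha$ decreases strictly along the path $\bigl(\min(s_j,t)\bigr)_j$ as $t$ decreases from $\max_js_j$ to $1$. So we may restrict attention to the cube $(0,1]^N$. On this cube $E_\alpha=-(1-\alpha)\sum_j\log s_j+O(1)$. Therefore $E_\alpha$ attains a minimum on the cube, and also on the part of it where $\max_js_j=1$. No point of that part minimizes $E_\alpha$ on the cube, again because (\ref{gradient}) is positive there for a coordinate equal to $1$. This proves the last statement of the proposition, and shows that every minimizer is a critical point in $(0,1)^N$.

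\emph{Equality of the depths.} Let $s$ be such a critical point, and put $f=p-\Theta$. By (\ref{gradient}),
\begin{equation}\label{critical}
q(s_j)f(s_j)=\alpha\qquad\text{for every }j.
\end{equation}
By (\ref{Aprops}) we have $\Theta(0)=2-1/N\geq3/2$ and $\Theta'\geq-2/3$, so that $\Theta(t)\geq\frac32-\frac23t$ for $t\geq0$. We claim that
\begin{equation}\label{key}
p'(t)+\frac23+\frac{q'(t)}{q(t)}f(t)<0\qquad\text{for }0<t\leq1.
\end{equation}
Since $q(t)/t=\int_0^1e^{2tx/N}dx$, we can write $q'/q=1/t+\nu$ with $0<\nu<2/N\leq1$. The function $tp(t)=t^2/\sinh^2t$ is decreasing and less than $1$. So $t$ times the left side of (\ref{key}) is
\[
(tp)'+\tfrac23t-\Theta+\nu\,(tp-t\Theta)\ <\ \tfrac23t-\Theta+\nu\,(1-t\Theta).
\]
The right side is affine in $\nu$. At $\nu=0$ it is at most $\frac43t-\frac32<0$, and at $\nu=1$ it is at most
\[
\tfrac23t+1-(1+t)\bigl(\tfrac32-\tfrac23t\bigr)=\tfrac16(t-1)(4t+3)\leq0.
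\]
This proves (\ref{key}).

Because $f'\leq p'+2/3$, it follows from (\ref{key}) that $qf$ is strictly decreasing on $(0,1]$. By (\ref{critical}) all the $s_j$ then have a common value $s_*$. Proposition \ref{decomposition} shows that on the diagonal $C_N+E_\alpha$ is the ring energy (\ref{ring}), whose only stationary point is $r(\alpha)$. Hence $s_*=-N\log r(\alpha)$.

\emph{The Hessian.} In a direction $v\in\R^N$, the second derivative of the first line of (\ref{E}) is at least
\[
-\frac1{6N}\sum_{i,j}\bigl[(v_i-v_j)^2+(v_i+v_j)^2\bigr]=-\frac23|v|^2.
\]
At the minimizer the second line contributes $(-p'-\alpha q'/q^2)|v|^2$, evaluated at $s_*$, and there $\alpha/q=f$. The sum is positive for $v\neq0$ by (\ref{key}).
\end{proof}

\section{Minimizers and their stability}\label{sec:min}

\subsection{Minimizers}

\begin{thm}\label{main}
Let $N\geq2$ and $0\leq\alpha<1$. The minimizers of $H_\alpha$ are precisely the rings of radius $r(\alpha)$. At such a ring the kernel of the Hessian of $H_\alpha$ is the tangent line to the orbit of the rotations.

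In particular, any points $a_1,\dots,a_N$ of the unit disc satisfy
\[
\prod_{i\neq j}|a_i-a_j|\,\prod_{i,j}|1-a_i\bar a_j|\ \leq\ N^N\Bigl(\frac{N-1}{3N-1}\Bigr)^{(N-1)/2}\Bigl(\frac{2N}{3N-1}\Bigr)^N,
\]
with equality if and only if they form a regular $N$-gon with centre $0$ and radius $r_N$.
\end{thm}

\begin{proof}
Let $h=C_N+\min E_\alpha$. If no vortex is at the origin, then (\ref{dec}) gives
\begin{equation}\label{three}
H_\alpha-h=(E_\alpha-\min E_\alpha)+\mathcal M+\mathcal R,
\end{equation}
a sum of three non-negative terms. By Propositions \ref{decomposition} and \ref{radial}, all three vanish if and only if the configuration is a ring of radius $r(\alpha)$.

The last statement of Proposition \ref{radial} provides $\delta>0$ such that $H_\alpha\geq h+\delta$ whenever no vortex is at the origin and some $|a_j|\leq e^{-1/N}$. By continuity the same bound holds when a vortex is at the origin. This determines the minimizers, and the inequality is the case $\alpha=0$, evaluated using (\ref{ring}).

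Near a minimizing ring the three terms in (\ref{three}) are smooth, and each has a minimum at the ring. A vector $(\dot s,\dot\theta)$ in the kernel of the Hessian of $H_\alpha$ therefore lies in the kernel of each of their Hessians. For the first term this means $\dot s=0$. By Proposition \ref{pair}, the Hessian of $\mathcal R$ in a direction with $\dot s=0$ is a combination of the squares $(\dot\theta_i-\dot\theta_j)^2$ with positive coefficients. So all the $\dot\theta_j$ are equal, and the vector is an infinitesimal rotation.
\end{proof}

Combining this with Theorem \ref{BBHthm} and (\ref{canonical}) gives the limit of the Ginzburg--Landau minimizers in closed form.

\begin{cor}\label{GL}
Let $u_\varepsilon$ minimize $\mathcal G_\varepsilon$ with boundary value $e^{iN\theta}$, where $N\geq2$. Every sequence $\varepsilon\to0$ has a subsequence along which
\[
u_\varepsilon(\zeta)\longrightarrow\frac{(\zeta^N-c)(1-\bar c\,\zeta^N)}{|(\zeta^N-c)(1-\bar c\,\zeta^N)|},\qquad\text{for some $c$ with }|c|^2=\frac{N-1}{3N-1},
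\]
locally uniformly away from the roots of $\zeta^N=c$. The minimal energy is
\[
\pi N|\log\varepsilon|-\pi\Bigl(N\log\frac{2N^2}{3N-1}+\frac{N-1}2\log\frac{N-1}{3N-1}\Bigr)+N\gamma_0+o(1).
\]
\end{cor}

\begin{remark}
For $N=2$ and $3$ the radii are $5^{-1/4}$ and $4^{-1/6}$, as found in \cite{LR,ILR}. For large $N$ one has $1-r_N\sim(\log3)/2N$. The accumulation at the boundary found in \cite{SS} thus takes the form of a single row of equally spaced vortices, and no lattice appears for any $N$.
\end{remark}

\subsection{Stability of rings}

Two Hamiltonian systems are attached to these energies. The first is the flow of $H$ for the Euclidean area form, which is the motion law for vortices of the nonlinear Schr\"odinger equation with these boundary values \cite{LX}. It conserves $I=\sum_j|a_j|^2$. The second is the flow of $K$ on the hyperboloid described in Sec.\,\ref{sec:geom}, which conserves $\mathbf J$.

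As in \cite{MN}, a relative equilibrium is \emph{stable relative to} a group of rotations if its orbit under that group is Lyapunov stable. Perturbations which change the momentum are allowed.

\begin{thm}\label{stability}
Let $N\geq2$.
\begin{enumerate}
\item If $r_N\leq r<1$, the minimizers of $H$ on the level set $I=Nr^2$ are the rings of radius $r$. They are relative equilibria of the first system, and are stable relative to the rotations of the disc.
\item If $\mu$ is a future-pointing timelike vector with $|\mu|\geq N(1+r_N^2)/(1-r_N^2)$, the minimizers of $K$ on $\mathbf J^{-1}(\mu)$ are the regular $N$-gons with centre $\mu/|\mu|$ and momentum $\mu$. They are relative equilibria of the second system, and are stable relative to $\SL(2,\R)_\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
For the first statement choose $\alpha$ with $r(\alpha)=r$, and put $\omega=\alpha/(1-r^2)$. The augmented Hamiltonian is
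\[
H-\omega I=H_\alpha+\sum_j\bigl[-\omega|a_j|^2-\alpha\log(1-|a_j|^2)\bigr].
\]
Each bracket is a convex function of $|a_j|^2$ with a minimum at $r^2$.

For the second, apply an element of $\SL(2,\R)$ so that $\mu=(0,0,Nz)$. By hypothesis $z=(1+r^2)/(1-r^2)$ for some $r\in[r_N,1)$, and the rings of radius $r$ have momentum $\mu$. Choose $\alpha$ with $r(\alpha)=r$, and put $\beta=2N-1-\alpha$ and $\omega=\beta/(1+z)$. By (\ref{Halpha}) the augmented Hamiltonian is
\[
K+\omega\mathbf J^3=H_\alpha+\sum_j\bigl[\omega z_j-\beta\log(1+z_j)\bigr]+\text{const},
\]
and each bracket is a convex function of $z_j$ with a minimum at $z$.

In both cases Theorem \ref{main} shows that the minimizers of the augmented Hamiltonian on the whole phase space are exactly the rings of radius $r$. These are therefore relative equilibria, and they are the only minimizers of the energy on their momentum level set. They form finitely many disjoint circles, each an orbit of the rotations. The augmented Hamiltonian is conserved and has a strict minimum along each of these compact orbits, so each orbit is Lyapunov stable.
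\end{proof}

\begin{remark}
We do not claim that the lower bounds on the momentum in Theorem \ref{stability} are optimal. Some bound is needed for $N\geq8$, since small rings behave like rings in the plane \cite{Havelock}. The Hamiltonian studied in \cite{MN} involves the quotient of the two factors in (\ref{factors}) rather than their product. Its radial problem is a different one, and its global minimizers are not determined here.
\end{remark}

\end{document}
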